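\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\d{\partial}
\def\ep{\epsilon}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}
\title[Existence of metrics for non-diagonalisable systems]{Existence of metrics for non-diagonalisable systems of hydrodynamic type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a system of hydrodynamic type in block Toeplitz form admits a metric solving the Dubrovin-Novikov-Tsarev equations. For $n$ components and $r$ Jordan blocks this happens if and only if the system is integrable and its coefficients satisfy $n-r$ explicit linear conditions of first order. The result holds in the smooth category, for real or complex eigenvalues, and all the metrics are described. A general existence theorem was previously available only for Darboux-Tsarev systems. We also treat collisions of eigenvalues when the spectral cover is smooth, and show that the analogue of Ferapontov's conjecture fails for Jordan blocks.
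\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
We consider systems of hydrodynamic type
\begin{equation}\label{sys}
u^i_t=V^i_j(u)u^j_x,\qquad i\in\{1,\dots,n\},
\end{equation}
where $V=\mathrm{diag}(V_{(1)},\dots,V_{(r)})$ has Toeplitz blocks
\begin{equation}\label{toep}
V_{(\alpha)}=\begin{bmatrix}X^{1(\alpha)}&&&\\ X^{2(\alpha)}&X^{1(\alpha)}&&\\ \vdots&\ddots&\ddots&\\ X^{m_\alpha(\alpha)}&\dots&X^{2(\alpha)}&X^{1(\alpha)}\end{bmatrix},
\end{equation}
which are real or come in complex conjugate pairs. The eigenvalues $X^{1(\alpha)}$ are assumed pairwise distinct, and $X^{2(\alpha)}\ne0$ whenever $m_\alpha\ge2$. Thus $V$ is $\mathfrak{gl}$-regular: it has one Jordan block for each eigenvalue. It is the operator $X\circ$ of multiplication by a vector field on an F-manifold \cite{HM}, written in David-Hertling coordinates \cite{DH}, and \eqref{sys} is called an \emph{F-system}.

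There is a unique torsionless connection $\nabla$ with $\nabla e=0$ and $d_\nabla V=0$, where $e$ is the unit \cite{LPVG1,AL1}. Following \cite{LPR,LPVG1}, the system is called \emph{integrable} if the curvature of $\nabla$ satisfies
\begin{equation}\label{3RC}
y\circ R(a,b)z+a\circ R(b,y)z+b\circ R(y,a)z=0
\end{equation}
for all vectors $a,b,y,z$. Little generality is lost by starting from \eqref{toep}. Bolsinov, Konyaev and Matveev \cite{BKM} proved that a $\mathfrak{gl}$-regular operator with vanishing Haantjes torsion takes this form near any point where its Jordan type is locally constant. Arsie and Lorenzoni \cite{AL2} proved that the Haantjes torsion vanishes if the operator is one of $n$ pointwise independent mutual symmetries.

The metric $g$ of a Hamiltonian operator of hydrodynamic type for \eqref{sys}, local \cite{DN} or non-local \cite{F}, has to solve the \emph{Dubrovin-Novikov-Tsarev system}
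\begin{equation}\label{DNT}
g_{ik}V^k_j=g_{jk}V^k_i,\qquad \tilde\nabla_iV^k_j=\tilde\nabla_jV^k_i,
\end{equation}
where $\tilde\nabla$ is the Levi-Civita connection of $g$. Metrics are always non-degenerate, of any signature, and not necessarily flat. For diagonal systems, Tsarev \cite{Ts} showed that \eqref{DNT} is solvable exactly when \eqref{sys} is integrable.

With Jordan blocks, integrability is no longer enough. Vergallo and Ferapontov \cite{VF} found the necessary condition $\d_{m_\alpha(\alpha)}X^{1(\alpha)}=0$ on each block of size at least $2$. Lorenzoni, Perletti and van Gemst \cite{LPVG3} found a second one for a single block of size $3$, and expected more in general. Their main theorem is a sufficient condition: \eqref{DNT} is solvable for \emph{Darboux-Tsarev systems}, that is, integrable systems in which $X^{i(\alpha)}$ is independent of $u^{j(\beta)}$ for all $j>i$ and all $\beta$. The solutions then depend on $r$ functions of one variable and $n-r$ functions of two variables. In the analytic category, Arsie and Lorenzoni \cite{AL1} later removed the Darboux-Tsarev restriction from the theory of symmetries and conservation laws. They also proved that Hamiltonian F-systems are integrable. To our knowledge, the general existence theorem for metrics has remained confined to the Darboux-Tsarev class.

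We close the gap between the necessary and the sufficient conditions. Our results are the following.
\begin{itemize}
\item The system \eqref{DNT} is locally solvable if and only if \eqref{sys} is integrable and satisfies the $n-r$ \emph{trace conditions}
\begin{equation}\label{trace}
\sigma_{s(\alpha)}:=\sum_{i=1}^{m_\alpha-s}\frac{\d X^{i(\alpha)}}{\d u^{(i+s)(\alpha)}}=0,\qquad 1\le s\le m_\alpha-1,\quad 1\le\alpha\le r
\end{equation}
(Theorem \ref{main}). No analyticity is needed. For an integrable system it suffices to check the conditions of each block along one surface.
\item Whenever metrics exist, they depend on $r$ functions of one variable and $n-r$ functions of two variables, through a closed formula. For real eigenvalues they are found by quadratures.
\item The trace conditions amount to the vanishing of a $1$-form built from the Nijenhuis torsion of $V$. This gives a criterion that needs no special coordinates (Corollary \ref{intrinsic}).
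\item On a holomorphic F-manifold with smooth spectral cover, integrability is the only condition, even at points where eigenvalues collide (Theorem \ref{caustic}).
\end{itemize}
For a Darboux-Tsarev system every summand in \eqref{trace} is zero, so the main theorem of \cite{LPVG3} is a special case. The new class is strictly larger. For instance, it contains a Hamiltonian system whose symmetries are governed by the Airy equation.

The proof treats the Christoffel symbols of $\nabla$ as a Harrison cocycle \cite{Ha} and uses Gerstenhaber's observation \cite{Ge} that the associator of a cocycle is again a cocycle. Harrison cohomology has been applied to dispersionless integrable systems, in a different way, by Konopelchenko and Ortenzi \cite{KO}.

Section 1 sets up the notation and recalls the connection $\nabla$. In Section 2 we rewrite \eqref{3RC} as a condition that is linear in the Christoffel symbols. Section 3 identifies the algebraic obstruction behind \eqref{trace}. Section 4 contains the main theorem and examples, and Section 5 deals with collisions of eigenvalues. The coordinate-free form of \eqref{trace} is derived in the appendix.

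\section{F-systems and their natural connection}
\subsection{Canonical coordinates}
Let $A$ be a real commutative associative algebra of dimension $n$, with unit $e$, which can be generated by one element. Then
\[
A_\C=A\otimes\C=\bigoplus_{\alpha=1}^rA_\alpha,\qquad A_\alpha=\C[\ep_\alpha]/(\ep_\alpha^{m_\alpha}).
\]
We write $e_\alpha=\ep_\alpha^0$ for the unit of $A_\alpha$, and $a=\sum a^{i(\alpha)}\ep_\alpha^{i-1}$. Conjugation permutes the blocks by an involution $\alpha\mapsto\bar\alpha$, and we choose the generators so that $\overline{\ep_\alpha}=\ep_{\bar\alpha}$. A block is \emph{real} if $\bar\alpha=\alpha$ and \emph{complex} otherwise.

The components $u^{i(\alpha)}$ of a point $u\in A$ are the \emph{canonical coordinates}. They satisfy $u^{i(\bar\alpha)}=\overline{u^{i(\alpha)}}$. We work on a \emph{box} $U\subset A$: a product of open intervals, one for each real coordinate, and open discs, one for each conjugate pair, all centred at $0$. After a translation every point has such a neighbourhood. We denote by $\Sigma_\alpha\subset U$ the set where all coordinates vanish except $u^{1(\alpha)}$, $u^{2(\alpha)}$ and their conjugates. If $m_\alpha=1$, the coordinate $u^{2(\alpha)}$ is omitted here and below.

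Vector fields are smooth maps $U\to A$. The product is written by juxtaposition, and $C_a$ is the operator of multiplication by $a$. The letters $a,b,y,z$ stand for constant vectors, and $\d_a$ is the derivative along $a$. A vector field substituted for one of these letters is inserted after all derivatives have been taken. Multilinear expressions are extended to $A_\C$. In particular $\d_{i(\alpha)}$, the derivative along $\ep_\alpha^{i-1}$, is a Wirtinger derivative on a complex block.

The matrix \eqref{toep} is $V=C_X$. Our assumptions on it say that $X$ is \emph{cyclic}: $X(u)$ generates $A$ for every $u\in U$.

\subsection{Cocycles}
The Hochschild differential of a $k$-linear map $\Phi:A^k\to A$ is
\begin{align*}
\delta\Phi(a_0,\dots,a_k)={}&a_0\Phi(a_1,\dots,a_k)+\sum_{j=1}^k(-1)^j\Phi(a_0,\dots,a_{j-1}a_j,\dots,a_k)\\
&+(-1)^{k+1}\Phi(a_0,\dots,a_{k-1})a_k,
\end{align*}
and $\delta^2=0$.

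\begin{definition}
A \emph{cocycle} is a symmetric bilinear map $\Psi$ with $\Psi(e,\cdot)=0$ and $\delta\Psi=0$. The last condition reads
\begin{equation}\label{coc}
\Psi(ab,y)=a\Psi(b,y)+\Psi(a,by)-\Psi(a,b)y.
\end{equation}
\end{definition}

Cocycles form an $A$-module. By \eqref{coc}, the \emph{kernel} $\{a:\Psi(a,\cdot)=0\}$ of a cocycle is a subalgebra containing $e$. On $A$-valued functions we define
\begin{equation}\label{D}
T_a=\d_a-a\d_e,\qquad D_{a,b}=aT_b-T_{ab}+bT_a=a\d_b+b\d_a-\d_{ab}-ab\,\d_e.
\end{equation}
These operators are $A$-linear derivations with constant coefficients, so they commute. For any vector field $f$, the map $Df:(a,b)\mapsto D_{a,b}f$ is a cocycle at each point, being the differential of $a\mapsto T_af$.

\subsection{The natural connection}
We identify a torsionless connection with the symmetric bilinear map $\Gamma$ given by its Christoffel symbols, so that $\nabla_aY=\d_aY+\Gamma(a,Y)$. The next lemma restates known facts \cite{LPVG1,LPVG3,AL1}; we include a short proof.

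\begin{lemma}\label{nat}
There is a unique smooth field of cocycles $\Gamma$ such that
\begin{equation}\label{GX}
\Gamma(X,a)=-T_aX.
\end{equation}
A torsionless connection $\tilde\Gamma$ satisfies $d_{\tilde\nabla}V=0$ if and only if
\begin{equation}\label{equiv}
\tilde\Gamma(a,b)-\tilde\Gamma(e,ab)=\Gamma(a,b).
\end{equation}
In particular $\Gamma$ is the connection $\nabla$ of the introduction.
\end{lemma}
\begin{proof}
A cocycle with $X$ in its kernel is zero, which gives uniqueness. For existence, fix a point and work over the ring $\R[s]/(s^2)$. The operator $P(a)=Xa-sT_aX$ has $e$ as a cyclic vector, and $Pe=X$. Hence $q(P)\mapsto q(P)e$ transports the product of polynomials in $P$ to a commutative associative product $a*b=ab+s\Gamma(a,b)$, with unit $e$ and $X*a=Pa$. So $\Gamma$ is a cocycle satisfying \eqref{GX}. It is rational in $X$ and $dX$, and regular where $X$ is cyclic.

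For any vector field $Y$, the identity $\delta\Gamma(a,Y,b)=0$ gives
\begin{equation}\label{dY}
(d_\nabla C_Y)(a,b)=b\d_aY-a\d_bY+\Gamma(a,Yb)-\Gamma(aY,b)=bL_aY-aL_bY,
\end{equation}
where $L_a=T_a+\Gamma(a,\cdot)$. Since $L_aX=0$, we get $d_\nabla V=0$. Now put $S=\tilde\Gamma-\Gamma$. Then $d_{\tilde\nabla}V=0$ means $S(a,Xb)=S(Xa,b)$. As $X$ is cyclic, this is equivalent to $S(a,b)=S(e,ab)$, which is \eqref{equiv}.
\end{proof}

The symmetries of \eqref{sys} are the flows $u_\tau=Yu_x$ with $d_\nabla C_Y=0$ \cite{LPVG1,AL2}. Since $L_e=0$, by \eqref{dY} they are the solutions of
\begin{equation}\label{symm}
T_aY+\Gamma(a,Y)=0\qquad\text{for all }a.
\end{equation}

\section{The integrability condition in Tsarev's form}
For diagonal systems, integrability is expressed by Tsarev's equations $\d_j\Gamma^i_{ik}=\d_k\Gamma^i_{ij}$ with $i,j,k$ distinct. These are linear in $\Gamma$, whereas \eqref{3RC} is quadratic. A linear form exists for every Jordan type.

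\begin{theorem}\label{lin}
The system \eqref{sys} is integrable if and only if
\begin{equation}\label{closed}
D_{a,b}\Gamma(y,z)=D_{y,z}\Gamma(a,b)\qquad\text{for all }a,b,y,z.
\end{equation}
\end{theorem}
\begin{proof}
Define
\begin{gather*}
Q(a,b,y)=\Gamma(a,\Gamma(b,y))-\Gamma(\Gamma(a,b),y),\\
\Theta(a,b,y)=T_a\Gamma(b,y)-T_y\Gamma(a,b)+Q(a,b,y).
\end{gather*}
Since $R(e,y)b=\d_e\Gamma(y,b)$, we have
\[
\Theta(a,b,y)=R(a,y)b+aR(y,e)b+yR(e,a)b.
\]
Thus \eqref{3RC} implies $\Theta=0$. Conversely, if $\Theta=0$ then $R(a,y)=C_aR(e,y)-C_yR(e,a)$, and substitution gives \eqref{3RC}.

We compute $\delta\Theta$. The differential of $(a,b,y)\mapsto T_a\Gamma(b,y)$, evaluated on $(a,b,y,z)$, is
\[
(aT_b-T_{ab})\Gamma(y,z)+T_a\big(\Gamma(by,z)-\Gamma(b,yz)+\Gamma(b,y)z\big).
\]
By \eqref{coc} the last bracket is $b\Gamma(y,z)$, so the sum is $D_{a,b}\Gamma(y,z)$. In the same way the differential of $(a,b,y)\mapsto T_y\Gamma(a,b)$ is
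\[
T_z\big(a\Gamma(b,y)-\Gamma(ab,y)+\Gamma(a,by)\big)+(zT_y-T_{yz})\Gamma(a,b)=D_{y,z}\Gamma(a,b).
\]
Next let $s$ be a free parameter and $a*b=ab+s\Gamma(a,b)$. The associator $[a,b,y]=a*(b*y)-(a*b)*y$ equals $s^2Q(a,b,y)$. The associator of any bilinear product satisfies
\[
a*[b,y,z]-[a*b,y,z]+[a,b*y,z]-[a,b,y*z]+[a,b,y]*z=0,
\]
and the coefficient of $s^2$ in this identity is $\delta Q=0$. Therefore
\[
\delta\Theta(a,b,y,z)=D_{a,b}\Gamma(y,z)-D_{y,z}\Gamma(a,b),
\]
and integrability implies \eqref{closed}.

Assume now \eqref{closed}, that is, $\delta\Theta=0$. Expanding the commutator gives
\[
[L_a,L_y]Y=\Theta(a,Y,y)-\delta\Gamma(a,\d_eY,y)=\Theta(a,Y,y)
\]
for any vector field $Y$. Taking $Y=e$ and $Y=X$, we get $\Theta(\cdot,e,\cdot)=\Theta(\cdot,X,\cdot)=0$. The equation $\delta\Theta(a,b,X,z)=0$ then reduces to
\[
\Theta(a,bX,z)=\Theta(a,b,Xz)-\Theta(a,b,X)z.
\]
By induction $\Theta(\cdot,X^k,\cdot)=0$ for all powers of $X$. Hence $\Theta=0$.
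\end{proof}

\begin{remark}
In the semisimple case, the $i$-th component of \eqref{closed} with $(a,b,y,z)=(e_i,e_j,e_i,e_k)$ is Tsarev's equation.
\end{remark}

\section{The trace conditions}
We shall see that \eqref{DNT} reduces to the equation
\begin{equation}\label{Df}
Df=\Gamma
\end{equation}
for a vector field $f$. Here we split \eqref{Df} into blocks and identify the algebraic constraint that it imposes on $\Gamma$.

\subsection{Reduction to a block}
Fix $\alpha$, and write $m=m_\alpha$, $\ep=\ep_\alpha$, $A'=\bigoplus_{\beta\ne\alpha}A_\beta$. For a cocycle $\Psi$ and $1\le k\le m$, put
\[
\Psi_k=\sum_{j=1}^{k-1}\ep^{k-1-j}\Psi(\ep,\ep^j)\in A_\alpha,\qquad N_k=k\ep^{k-1}\d_\ep-(k-1)\ep^k\d_e.
\]
Thus $\Psi_1=0$ and $\Psi_{k+1}-\ep\Psi_k=e_\alpha\Psi(\ep,\ep^k)$.

\begin{lemma}\label{block}
The $A_\alpha$-component of \eqref{Df} is equivalent to the following system for $f_\alpha=e_\alpha f$:
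\begin{subequations}\label{B}
\begin{align}
\d_bf_\alpha&=e_\alpha\Gamma(e_\alpha,b),&&b\in A',\label{Ba}\\
(N_k-\d_{\ep^k})f_\alpha&=\Gamma_k,&&2\le k\le m-1,\label{Bb}\\
m\ep^{m-1}\d_\ep f_\alpha&=\Gamma_m,&&\text{if }m\ge2.\label{Bc}
\end{align}
\end{subequations}
Each of these equations is a linear combination, with constant coefficients in $A_\alpha$, of the equations $D_{a,b}f=\Gamma(a,b)$.
\end{lemma}
\begin{proof}
For $b\in A'$ we have $e_\alpha D_{e_\alpha,b}f=\d_bf_\alpha$. Induction on $k$ gives $(Df)_k=(N_k-\d_{\ep^k})f_\alpha$, and for $k=m$ this is $m\ep^{m-1}\d_\ep f_\alpha$. So \eqref{B} says that the cocycle $\psi=e_\alpha(Df-\Gamma)$ satisfies
\[
\psi(e_\alpha,A')=0,\qquad \psi_2=\dots=\psi_m=0.
\]
We must show that this forces $\psi=0$.

First, $\psi(e_\alpha,e_\alpha)=-\psi(e_\alpha,e-e_\alpha)=0$. For $b\in A_\alpha$, the identity $\delta\psi(e_\alpha,e_\alpha,b)=0$ gives $\psi(e_\alpha,b)=b\psi(e_\alpha,e_\alpha)=0$. Hence $e_\alpha$ is in the kernel of $\psi$. For $b\in A'$, the identity $\delta\psi(e_\alpha,b,y)=0$ now gives $\psi(b,y)=0$, so $A'$ is in the kernel. Finally $\psi(\ep,\ep^k)=\psi_{k+1}-\ep\psi_k=0$ for $1\le k\le m-1$, so $\ep$ is in the kernel. These elements generate $A_\C$.
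\end{proof}

\subsection{The obstruction}
Equation \eqref{Bc} requires $\Gamma_m$ to be a multiple of $\ep^{m-1}$. We express this in terms of $X$.

\begin{lemma}\label{obs}
Let $m\ge2$ and $X'=\sum_{i=2}^m(i-1)X^{i(\alpha)}\ep^{i-2}$. Then
\begin{equation}\label{obsf}
X'\,\Gamma_m\equiv-\sum_{s=1}^{m-1}\sigma_{s(\alpha)}\,\ep^{m-1-s}\pmod{\ep^{m-1}}.
\end{equation}
Consequently, $\Gamma_m\in\ep^{m-1}A_\alpha$ at a point if and only if the trace conditions of the block $\alpha$ hold at that point.
\end{lemma}
\begin{proof}
For an endomorphism $B$ of $A_\C$, set
\[
\tau(B)=\sum_{j=0}^{m-1}\ep^{m-1-j}B(\ep^j)\in A_\alpha.
\]
We have $\tau(C_yB)=\tau(BC_y)=y\tau(B)$, as one checks for $y=\ep$, $y=e_\alpha$ and $y\in A'$. In particular $\tau(C_y)=m\ep^{m-1}y$. Let $\rho(a)$ be the class of $\tau(\Gamma(a,\cdot))$ in $A_\alpha/(\ep^{m-1})$. Applying $\tau$ to \eqref{coc} gives $\rho(ab)=a\rho(b)+b\rho(a)$. Thus $\rho$ is a derivation. It vanishes on idempotents, hence on $A'$, and so $\rho(X)=X'\rho(\ep)$. By definition $\rho(\ep)$ is the class of $\Gamma_m$.

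On the other hand, \eqref{GX} says that $\Gamma(X,\cdot)=C_{\d_eX}-dX$. So $\rho(X)$ is the class of $-\tau(dX)$, and
\[
\tau(dX)=\sum_{i,j=1}^{m}\ep^{m-1-(j-i)}\,\d_{j(\alpha)}X^{i(\alpha)}.
\]
The terms with $j\le i$ are multiples of $\ep^{m-1}$, and collecting the others by $s=j-i$ gives \eqref{obsf}. The last assertion follows because $X^{2(\alpha)}\ne0$ makes $X'$ invertible in $A_\alpha$.
\end{proof}

\section{Dubrovin-Novikov-Tsarev system}
\subsection{Reduction to constant coefficients}
Let $\ell(a)=\sum_\alpha a^{m_\alpha(\alpha)}$. The bilinear form $\ell(ab)$ on $A$ is real and non-degenerate. The next statement is a form of the reduction of \eqref{DNT} given in \cite{LPVG3}, and the proof does not assume that symmetries exist.

\begin{proposition}\label{red}
The solutions of \eqref{DNT} are the metrics $g(a,b)=\ell(Hab)$, where $H$ is an invertible vector field satisfying
\begin{equation}\label{DH}
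D_{a,b}H=2H\,\Gamma(a,b).
\end{equation}
On a box, these $H$ are the fields $H(0)\exp(2f)$, with $H(0)$ an invertible constant and $f$ a solution of \eqref{Df} vanishing at $0$.
\end{proposition}
\begin{proof}
As $X$ is cyclic, the first condition in \eqref{DNT} is equivalent to $g(a,b)=g(e,ab)$. Hence $g(a,b)=\ell(Hab)$ for a unique $H$, and $g$ is non-degenerate exactly when $H$ is invertible. The Christoffel symbols of $g$ are given by
\[
2\ell\big(H\tilde\Gamma(a,b)y\big)=\ell\big(by\,\d_aH+ay\,\d_bH-ab\,\d_yH\big).
\]
Subtract the same formula with $(a,b)$ replaced by $(e,ab)$. The terms containing $\d_yH$ cancel, and we obtain
\begin{equation}\label{LC}
2H\big(\tilde\Gamma(a,b)-\tilde\Gamma(e,ab)\big)=D_{a,b}H.
\end{equation}
By Lemma \ref{nat}, the second condition in \eqref{DNT} is therefore \eqref{DH}. Finally, the $A$-valued form $H^{-1}dH$ is closed. It equals $2\,df$ with $f(0)=0$, and then $H=H(0)\exp(2f)$ and $H^{-1}DH=2Df$.
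\end{proof}

\subsection{Integration}
We keep the notation of Section 3. Call a function \emph{basic} if it depends only on $u^{1(\alpha)},u^{2(\alpha)}$ and, when the block is complex, is holomorphic in them. Set
\begin{equation}\label{xz}
\begin{aligned}
\xi_\alpha&=u^{1(\alpha)}e_\alpha-\sum_{k=2}^{m-1}(k-1)u^{(k+1)(\alpha)}\ep^k,\\
\zeta_\alpha&=u^{2(\alpha)}e_\alpha+\sum_{k=2}^{m-1}k\,u^{(k+1)(\alpha)}\ep^{k-1}.
\end{aligned}
\end{equation}
For a basic function $G$, the symbol $G(\xi_\alpha,\zeta_\alpha)$ denotes its Taylor expansion at $(u^{1(\alpha)},u^{2(\alpha)})$. This is a finite sum, since the increments are nilpotent.

\begin{proposition}\label{int}
Assume \eqref{closed}. If $m\ge2$, assume also that $\Gamma_m\in\ep^{m-1}A_\alpha$ at the points of $\Sigma_\alpha$. Then \eqref{B} has a smooth $A_\alpha$-valued solution on $U$. The solutions of the corresponding homogeneous system are
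\begin{equation}\label{hom}
G_{1(\alpha)}(\xi_\alpha)+\sum_{i=2}^{m}\ep^{i-1}G_{i(\alpha)}(\xi_\alpha,\zeta_\alpha),
\end{equation}
where the $G_{i(\alpha)}$ are scalar basic functions and $G_{1(\alpha)}$ depends only on $u^{1(\alpha)}$.
\end{proposition}
\begin{proof}
Write the equations \eqref{B} as $\mathcal D_\mu f_\alpha=\gamma_\mu$. By \eqref{closed} and the last sentence of Lemma \ref{block},
\begin{equation}\label{comp}
\mathcal D_\mu\gamma_\nu=\mathcal D_\nu\gamma_\mu\qquad\text{for all }\mu,\nu.
\end{equation}

\emph{Step 1: straightening the system.} Consider the operator
\[
\mathcal S=\exp\Big(\sum_{k=2}^{m-1}u^{(k+1)(\alpha)}N_k\Big)
\]
on $A_\alpha$-valued functions. The $N_k$ commute with each other and with the coordinates appearing here, and they are divisible by $\ep$. So $\mathcal S$ is an invertible $A_\alpha$-linear differential operator of finite order, and $\mathcal S^{\pm1}F=F$ on $\Sigma_\alpha$. It commutes with $\d_\ep$ and with $\d_b$ for $b\in A'$, while
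\[
(\d_{\ep^k}-N_k)\,\mathcal S=\mathcal S\,\d_{\ep^k},\qquad 2\le k\le m-1.
\]
Let $W=A'\oplus\ep^2A_\alpha$. The substitution $f_\alpha=\mathcal SF$ turns \eqref{B} into
\begin{equation}\label{flat}
\d_bF=\omega(b)\quad(b\in W),\qquad\qquad m\ep^{m-1}\d_\ep F=\eta,
\end{equation}
the last equation being absent if $m=1$. Here $\omega$ is linear in $b$, with
\[
\omega(b)=\mathcal S^{-1}e_\alpha\Gamma(e_\alpha,b)\ \ (b\in A'),\qquad \omega(\ep^k)=-\mathcal S^{-1}\Gamma_k,\qquad \eta=\mathcal S^{-1}\Gamma_m.
\]
The relations \eqref{comp} become
\begin{equation}\label{flatcomp}
\d_a\omega(b)=\d_b\omega(a),\qquad \d_b\eta=m\ep^{m-1}\d_\ep\omega(b),\qquad a,b\in W.
\end{equation}
Note that a function is basic if and only if it is annihilated by all $\d_b$ with $b\in W$.

\emph{Step 2: the equations along $W$.} If the block is real, $W$ is the complexified tangent space to the fibres of the coordinate projection $U\to\Sigma_\alpha$. By \eqref{flatcomp}, the Poincar\'e lemma with parameters gives a function $F_0$ with $\d_bF_0=\omega(b)$ for all $b\in W$.

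If the block is complex, $W$ is spanned by that tangent space and by the antiholomorphic directions of $\Sigma_\alpha$. After subtracting a primitive along the fibres, we may assume that $\omega$ vanishes on vectors tangent to them. By \eqref{flatcomp} its remaining coefficients are constant along the fibres, and they define a $\bar\d$-closed $(0,1)$-form on the polydisc $\Sigma_\alpha$. Such a form is $\bar\d$-exact \cite[Chapter 0]{GH}, so $F_0$ exists in this case too.

In both cases the solutions of the equations along $W$ are $F=F_0+G$, where $G=\sum_i\ep^{i-1}G_{i(\alpha)}$ is basic.

\emph{Step 3: the last equation.} Let $m\ge2$. It remains to solve
\begin{equation}\label{last}
m\ep^{m-1}\d_{2(\alpha)}G_{1(\alpha)}=\eta_0,\qquad \eta_0=\eta-m\ep^{m-1}\d_\ep F_0.
\end{equation}
By \eqref{flatcomp}, $\eta_0$ is basic. On $\Sigma_\alpha$ it is congruent to $\Gamma_m$, hence to $0$, modulo $\ep^{m-1}$. Thus $\eta_0$ is $\ep^{m-1}$ times a scalar basic function, and \eqref{last} is solved by one integration in $u^{2(\alpha)}$.

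For the homogeneous system we take $F_0=0$ and $\eta_0=0$. The solutions are then $\mathcal SG$, with $G$ basic and $G_{1(\alpha)}$ independent of $u^{2(\alpha)}$. On basic functions $\d_e=\d_{1(\alpha)}$, so $\mathcal S$ acts as the Taylor shift to $(\xi_\alpha,\zeta_\alpha)$. This gives \eqref{hom}.
\end{proof}

\subsection{The existence criterion}
We can now prove the main result.

\begin{theorem}\label{main}
For a smooth cyclic vector field $X$ on a box $U$, the following are equivalent:
\begin{itemize}
\item[(i)] there is a metric on $U$ solving \eqref{DNT};
\item[(ii)] the system \eqref{sys} is integrable and the trace conditions \eqref{trace} hold on $U$;
\item[(iii)] the system \eqref{sys} is integrable and, for each $\alpha$, the trace conditions of the block $\alpha$ hold at the points of $\Sigma_\alpha$.
\end{itemize}
In this case \eqref{Df} has a real solution $f$, and the solutions of \eqref{DNT} are exactly
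\begin{equation}\label{allg}
\begin{gathered}
g(a,b)=\ell\big(\exp(2f)\,K\,ab\big),\\
K=\sum_{\alpha=1}^r\Big(G_{1(\alpha)}(\xi_\alpha)+\sum_{i=2}^{m_\alpha}\ep_\alpha^{i-1}G_{i(\alpha)}(\xi_\alpha,\zeta_\alpha)\Big).
\end{gathered}
\end{equation}
Here the $r$ functions $G_{1(\alpha)}$ of one variable vanish nowhere, and the other $n-r$ functions of two variables are arbitrary. They are real and smooth on real blocks and holomorphic on complex blocks, and conjugate blocks give conjugate terms. Different choices give different metrics.
\end{theorem}
\begin{proof}
Assume (i). By Proposition \ref{red}, $\Gamma=Df$ for some $f$. The operators $D_{a,b}$ commute, so \eqref{closed} holds and the system is integrable by Theorem \ref{lin}. Equation \eqref{Bc} and Lemma \ref{obs} give the trace conditions. This proves (ii), which clearly implies (iii).

Assume (iii). By Theorem \ref{lin} and Lemma \ref{obs}, Proposition \ref{int} applies to every block. By Lemma \ref{block}, the sum of the resulting functions is an $A_\C$-valued solution of \eqref{Df}. The equation is linear and real, so the real part $f$ of this sum is a solution as well. Then $H=\exp(2f)$ solves \eqref{DH}, which proves (i).

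Since the $D_{a,b}$ are derivations, $\exp(2f)K$ solves \eqref{DH} if and only if $DK=0$. The components of such a $K$ are given by \eqref{hom}. It is invertible exactly when no $G_{1(\alpha)}$ has a zero, and the functions $G_{i(\alpha)}$ are recovered by restricting $e_\alpha K$ to $\Sigma_\alpha$.
\end{proof}

\begin{remark}
We have $D_{a,b}K=(\mathcal L_K\circ)(a,b)-ab\,[e,K]$. So the invertible solutions of $DK=0$ are the \emph{eventual identities}, in the characterisation of David and Strachan \cite{DS}. They were determined on regular F-manifolds by Perletti and Strachan \cite{PS}, and \eqref{hom} is a compact way of writing them. By Theorem \ref{main}, the group of eventual identities acts freely and transitively on the set of metrics, whenever that set is not empty.
\end{remark}

\begin{remark}
The conditions with $s=m_\alpha-1$ are those of \cite{VF}. If all blocks have size at most $2$ there are no others, so for integrable systems of this kind the necessary condition of \cite{VF} is also sufficient for \eqref{DNT}. For one block of size $3$ we recover the two necessary conditions $\d_3X^1=0$ and $\d_2X^1+\d_3X^2=0$ of \cite{LPVG3}.
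\end{remark}

To state the criterion without coordinates, let $V_{\rm nil}$ be the nilpotent part of $V$ and $\mathcal N$ the Nijenhuis torsion of $V$. At each point choose an endomorphism $B$ of the tangent space such that
\begin{equation}\label{Bdef}
[B,V]=V_{\rm nil},\qquad \tr(BV^k)=0\quad\text{for all }k\ge0,
\end{equation}
and set $\sigma_V(a)=\tr\big(B\,\mathcal N(a,\cdot)\big)$. In the appendix we show that, for F-systems, $B$ exists, the $1$-form $\sigma_V$ does not depend on it, and $\sigma_V=0$ is equivalent to \eqref{trace}.

\begin{corollary}\label{intrinsic}
Let $V$ be a smooth $\mathfrak{gl}$-regular operator field whose Jordan type is constant near a point $u_0$. Suppose that $V$ is one of $n$ pointwise linearly independent operator fields defining pairwise commuting flows. Then \eqref{DNT} has a solution near $u_0$ if and only if $\sigma_V=0$ near $u_0$.
\end{corollary}
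\begin{proof}
By \cite{AL2} and the normal form of \cite{BKM}, such a system is, near $u_0$, an F-system of the form \eqref{toep} satisfying \eqref{3RC}. Apply Theorem \ref{main} and Proposition \ref{app}.
\end{proof}

\subsection{Examples}
For $X=u-a_0(u)e$ one has $\sigma_{s(\alpha)}=-\d_{(s+1)(\alpha)}a_0$. Hence an integrable system of this family admits metrics exactly when $a_0$ depends only on $u^{1(1)},\dots,u^{1(r)}$. This was found in \cite{LPVG3} for linear $a_0$ and one block of size $3$.

The next two examples have one real block of size $3$. We write $v=u^2$ and $w=u^3$.

\subsubsection{A Hamiltonian system outside the Darboux-Tsarev class}
Take $X=v-w\ep-w^3\ep^2$ with $w>0$, that is,
\[
u^1_t=vu^1_x,\qquad v_t=-wu^1_x+vv_x,\qquad w_t=-w^3u^1_x-wv_x+vw_x.
\]
The trace conditions hold through a cancellation: $\d_2X^1=1$ and $\d_3X^2=-1$. From \eqref{coc} and \eqref{GX},
\begin{gather*}
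\Gamma(\ep,\ep)=w^{-1}+w\ep+w^3\ep^2,\qquad \Gamma(\ep,\ep^2)=-w^{-1}\ep-w\ep^2,\\
\Gamma(\ep^2,\ep^2)=-2w^{-1}\ep^2.
\end{gather*}
On functions of $w$ the corresponding operators $D_{a,b}$ are $-\d_3$, $\ep\d_3$ and $2\ep^2\d_3$. It follows that $H=w^{-2}-\ep$ solves \eqref{DH}. The resulting metric is
\[
g=-2\,du^1dv+w^{-2}(2\,du^1dw+dv^2)=dp_2^2-2\,dp_1dp_3,
\]
where
\[
p_1=v+\frac1w,\qquad p_2=\frac{v^2}2+\frac vw,\qquad p_3=u^1+\frac{v^3}6+\frac{v^2}{2w}.
\]
Since $g$ is flat, the system is Hamiltonian in the sense of Dubrovin and Novikov.

For a Darboux-Tsarev system with one block, the eigenvalue is constant along the image of $V_{\rm nil}$. Here it is not, so no change of coordinates brings the system into that class. Solving \eqref{symm}, one finds that the symmetries are
\[
Y=\lambda-w\,\d_2\lambda\,\ep-\big(w\,\d_1\lambda+w^2\d_2^2\lambda+w^3\d_2\lambda\big)\ep^2,
\]
where $\lambda(u^1,v)$ is any solution of the Airy equation $\d_1\lambda=\d_2^3\lambda$.

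\subsubsection{Ferapontov's conjecture and Jordan blocks}
A solution $g$ of \eqref{DNT} defines a non-local Hamiltonian operator of Ferapontov type \cite{F} when its curvature has an expansion
\begin{equation}\label{gauss}
g^{is}\tilde R^j_{skl}=\sum_\nu\pm\big((W_\nu)^i_k(W_\nu)^j_l-(W_\nu)^j_k(W_\nu)^i_l\big)
\end{equation}
in terms of symmetries $W_\nu=C_{Y_\nu}$. Ferapontov conjectured that for diagonal integrable systems such an expansion, possibly infinite, always exists. For Jordan blocks it can fail for every metric of a system.

\begin{proposition}\label{fer}
Let $X=(1-\mu)u^1+v\ep+w\ep^2$, with $v>0$ and a constant $\mu\notin\{0,\frac32,3\}$. Then \eqref{DNT} has solutions, but none of them admits a finite or pointwise convergent expansion \eqref{gauss}.
\end{proposition}
\begin{proof}
This Darboux-Tsarev system is the example worked out in \cite[Section 4]{LPVG3}. There it is shown that $\Gamma^1_{ij}=0$, and that the solutions of \eqref{DNT} satisfy
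\[
g_{22}=F(u^1)\,v^{-4\mu/3},\qquad g_{23}=0,\qquad \tilde R^1_{212}=\frac{\mu(\mu-3)}{9v^2},
\]
with $F$ nowhere zero. The first component of \eqref{symm} for $a=\ep$ and $a=\ep^2$ shows that the eigenvalue $Y^1$ of any symmetry depends only on $u^1$. Since the $W_\nu$ are lower triangular, \eqref{gauss} would give
\[
\tilde R^1_{212}=-g_{22}\sum_\nu\pm(Y^1_\nu)^2.
\]
So $\mu(\mu-3)v^{4\mu/3-2}$ would be independent of $v$, contrary to the choice of $\mu$.
\end{proof}

\section{Collisions of eigenvalues}
Let $(M,\circ,e)$ be a holomorphic F-manifold and let $X$ be cyclic, in the sense that $e,X,\dots,X^{n-1}$ is a frame. The Jordan type of $X\circ$ may now vary. By \cite{AL1} there is still a unique torsionless $\nabla$ with $\nabla e=0$ and $d_\nabla(X\circ)=0$, and integrability is defined by \eqref{3RC}.

For a vector field $a$, let $p_a$ be the corresponding fibrewise linear function on $T^*M$, so that $\{p_a,p_b\}=p_{[a,b]}$. The \emph{spectral cover} $L\subset T^*M$ is defined by the ideal $I$ generated by $p_e-1$ and the functions $q_{a,b}=p_ap_b-p_{ab}p_e$. The projection $\pi:L\to M$ is finite and flat, and $a\mapsto p_a|_L$ identifies the sheaf of algebras $\mathcal T_M$ with $\pi_*\mathcal O_L$ \cite{He}. The Hertling-Manin condition says that $\{I,I\}\subset I$ \cite{HMT}. The argument below is in the spirit of the Lagrangian de Rham complex of \cite{SvS}.

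\begin{theorem}\label{caustic}
Suppose that $L$ is smooth at the points above $u_0\in M$. Then \eqref{DNT} has a holomorphic solution near $u_0$ if and only if the system is integrable near $u_0$.
\end{theorem}
\begin{proof}
Shrinking $M$, we may assume that $L$ is smooth. Then $\pi$ is unramified over a dense open set $M^\circ$, where the product is semisimple and has local canonical coordinates. On $M^\circ$ the statement is Tsarev's theorem, and the necessity of \eqref{3RC} follows by continuity.

Assume integrability. Define a $1$-form $\theta$ by $\theta(X^k)=\delta^k_{n-1}$ for $0\le k<n$. Then $\theta(ab)$ is a metric; let $\nabla^0$ be its Levi-Civita connection. Put
\[
\Psi(a,b)=\nabla_ab-\nabla^0_ab+\nabla^0_{ab}e,\qquad D_{a,b}f=(\mathcal L_f\circ)(a,b)-ab\,[e,f].
\]
Both expressions are tensorial in $a$ and $b$. In canonical coordinates on $M^\circ$, the operator $D$ is \eqref{D}. Writing $\theta=\ell(H_0\,\cdot)$ there, \eqref{LC} gives $\Psi=\Gamma-\frac12H_0^{-1}DH_0$, which is a cocycle. The computation of Proposition \ref{red} shows that the metric $\theta(\exp(2f)ab)$ solves \eqref{DNT} if and only if $Df=\Psi$. This holds on $M^\circ$, hence on $M$ by continuity. By Tsarev's theorem, $Df=\Psi$ is solvable near each point of $M^\circ$.

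Expanding the bracket gives $D_{a,b}f=\{q_{a,b},p_f\}|_L$. Thus the operators $Z_k=D_{X,X^k}$, for $1\le k\le n-1$, are the Hamiltonian vector fields of the $q_{X,X^k}$ restricted to $L$, to which they are tangent. The $n$ functions $p_e-1$ and $q_{X,X^k}$ generate $I$. Indeed, modulo them $p_{X^k}=p_X^k$ for $0\le k\le n$, so the quotient is spanned over $\mathcal O_M$ by $1,p_X,\dots,p_X^{n-1}$. As $L$ is smooth of dimension $n$, the differentials of these generators are independent along $L$. Hence $Z_1,\dots,Z_{n-1}$ are independent at every point. On the $i$-th sheet over $M^\circ$ they annihilate the canonical coordinate $u^i$, by \eqref{D}. So they span a distribution that is involutive over $M^\circ$, and therefore on $L$.

Define a $1$-form $\omega$ along the leaves of this distribution by $\omega(Z_k)=\Psi(X,X^k)$. Over $M^\circ$ it is locally the leafwise differential of a solution of $Df=\Psi$, so it is leafwise closed everywhere. The Poincar\'e lemma gives a holomorphic primitive near each of the finitely many points of $\pi^{-1}(u_0)$. These primitives define a vector field $f$ near $u_0$ with $(Df-\Psi)(X,\cdot)=0$. Over $M^\circ$, $Df-\Psi$ is a cocycle with $X$ in its kernel, so it vanishes. By continuity $Df=\Psi$ near $u_0$.
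\end{proof}

\begin{remark}
The smoothness of $L$ cannot simply be dropped. Consider the F-manifold from \cite{AL1} with coordinates $(u,v)$, unit $\d_u$ and $\d_v\circ\d_v=v\d_v$. The system defined by $X=\d_v$ is integrable, since $n=2$. The idempotent $\d_u-v^{-1}\d_v$ has eigenvalue $0$. For $g(a,b)=\theta(ab)$, Tsarev's equations therefore force $\theta(\d_u)-v^{-1}\theta(\d_v)$ to be independent of $v$. Then $\theta(\d_v)=0$ on $v=0$, and $g$ degenerates there.
\end{remark}

\section{Conclusions}
For $\mathfrak{gl}$-regular F-systems of constant Jordan type, the local existence problem for \eqref{DNT} is now settled. Integrability is exactly the differential compatibility condition \eqref{closed}. The only further obstruction is algebraic in $\Gamma$, and it is measured by the $n-r$ functions $\sigma_{s(\alpha)}$. Table \ref{tab} compares this with the earlier results.

\begin{table}[h]
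\centering\small
\begin{tabular}{|l|l|l|}
\hline
Systems & Metrics exist & Reference\\
\hline\hline
Diagonal & iff integrable & \cite{Ts}\\
\hline
Darboux-Tsarev & always & \cite{LPVG3}\\
\hline
Any constant Jordan type & iff integrable and \eqref{trace} holds & Theorem \ref{main}\\
\hline
Holomorphic, smooth spectral cover & iff integrable & Theorem \ref{caustic}\\
\hline
\end{tabular}
\medskip
\caption{Local solvability of \eqref{DNT} for cyclic F-systems}\label{tab}
\end{table}

Two questions are left open. We give no criterion at points where the Jordan type changes and the spectral cover is singular. Nor do we decide which systems have a metric that defines a Hamiltonian operator. By Proposition \ref{fer}, this is a real restriction even when non-local operators are allowed.

\appendix
\section{Coordinate-free form of the trace conditions}
\begin{proposition}\label{app}
Let $V=C_X$ with $X$ cyclic, and let $X_{\rm nil}$ be the nilpotent part of $X$. At each point there is an endomorphism $B$ satisfying \eqref{Bdef}, and for any such $B$
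\[
\sigma_V(a)=\tr\big(C_{aX_{\rm nil}}\,dX\big).
\]
In particular, $\sigma_V=0$ if and only if \eqref{trace} holds.
\end{proposition}
\begin{proof}
The vectors $e_\alpha X_{\rm nil}^j$, for $0\le j<m_\alpha$, form a basis of $A_\C$. Let $B$ multiply $e_\alpha X_{\rm nil}^j$ by $j-(m_\alpha-1)/2$. This operator is real and satisfies \eqref{Bdef}.

For constant $a$ and $b$,
\[
\mathcal N(a,b)=[Xa,Xb]-X[Xa,b]-X[a,Xb]=b\,J(a)-a\,J(b),
\]
where $J=dX\,V-V\,dX$. Thus $\mathcal N(a,\cdot)=C_{J(a)}-C_aJ$. Let $B$ be any solution of \eqref{Bdef}. Every multiplication operator is a polynomial in $V$, so $\tr(BC_{J(a)})=0$. Since $C_a$ commutes with $V$,
\[
\sigma_V(a)=-\tr(BC_aJ)=\tr\big([B,V]\,C_a\,dX\big)=\tr\big(C_{aX_{\rm nil}}\,dX\big).
\]
As $a$ runs over $A_\C$, the product $aX_{\rm nil}$ runs over the span of the $\ep_\alpha^s$ with $s\ge1$. Finally, $\tr(C_{\ep_\alpha^s}\,dX)=\sigma_{s(\alpha)}$.
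\end{proof}

\end{document}
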